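\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\bx{{\bf x}}
\def\VEV#1{\left\langle #1\right\rangle}
\def\tr{\mathop{\rm tr}}
\def\im{\mathop{\rm Im}}
\def\re{\mathop{\rm Re}}
\def\cE{{\cal E}}
\def\cR{{\cal R}}

\begin{document}

\title{Pointwise Density of States of Random Elastic Media and the Boson Peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density of states of sound, elastic waves and light in a
smooth random medium has a pointwise high frequency expansion to all orders,
which may be differentiated term by term. The disorder may be arbitrarily
strong, provided that it contains a short range component with a smooth
distribution, however weak. For three dimensional mass disorder with separated
length scales, it follows that the boson peak is a true maximum of the
unintegrated spectrum, located at the inverse correlation length. We also find
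the exact tail coefficient for vector phonons, and show that in two and four
dimensions the spectrum overshoots its high frequency limit.
\end{abstract}

\maketitle

Disordered solids have more low frequency vibrations than Debye's theory
allows. The excess appears as a maximum, the boson peak, of
$I(\omega)=\rho(\omega)/\omega^2$, where $\rho$ is the density of states (DoS).
How much of it is due to ordinary sound waves is still debated
\cite{Schirmacher,Lerner}. Gurarie and Altland \cite{GA} argued that a wave
equation with random mass density already produces a peak. They computed the
first correction to $I$ for wavelengths far above and far below the correlation
length $l$, and inferred a maximum from the signs of the two corrections.

The falling side of their peak comes from a gradient expansion of the Green's
function, evaluated on the spectrum. Such an expansion controls only averages of
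$\rho$ over wide frequency windows, and for $\rho$ itself it can fail. A smooth
periodic string, for example, has the same formal series but generically has
gaps at arbitrarily high frequency. Even for the integrated DoS in $d$
dimensions, the classical Weyl remainder $O(\omega^{d-1})$ \cite{Hormander}
exceeds the term of order $\omega^{d-2}$ on which the peak depends. In this
letter we prove that an arbitrarily weak admixture of short range randomness
makes the entire series valid pointwise.

We first specify the media. The wave equations have the form
\begin{equation}\label{wave}
D^\dagger a(\bx)D\,\psi=\omega^2m(\bx)\,\psi,\qquad \bx\in\mathbb R^d,
\end{equation}
with scalar mass density $m$ and Hermitian stiffness matrix $a$. Here
$D=\sum_i\sigma_i\partial_i$, and the constant matrices $\sigma_i$ are such that
$\sum_i\sigma_ik_i$ is injective for real ${\bf k}\ne0$. Scalar phonons
correspond to the gradient and vector phonons to the strain. The eigenvalues
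$\omega^2$ are those of $H=m^{-1/2}D^\dagger aD\,m^{-1/2}$.

The disorder has two independent parts: $a=a(\bx,\xi(\bx))$ and
$m=m(\bx,\xi(\bx))$. The dependence on the first argument, the
{\it background}, is an arbitrary stationary random field. The {\it modulation}
is
\begin{equation}
\xi(\bx)=\sum_{j\in\mathbb Z^d}t_j\,\varphi(\bx-\bx_0-j),
\end{equation}
and its range sets the unit of length. The $t_j$ are independent with a common
density $P\in C_c^\infty(-1,1)$, the translates of
$0\le\varphi\in C_c^\infty$ sum to one, and the offset $\bx_0$ is uniform in the
unit cell.

We assume that $a$ and $m$ are holomorphic in $\xi$ near a rectangle
$\cR=\{|\re\xi|\le1,\ 0\le\im\xi\le\theta\}$, $0<\theta\le1$. They are to be
uniformly bounded there, with uniformly positive Hermitian parts. On $\cR$ we
require $\im m\ge0$ and $\im a\le0$, and that one of the conditions
\begin{equation}\label{mono}
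{\rm(M)}\ \ \im m\ge g\im\xi,\qquad
{\rm(S)}\ -\im a\ge g\im\xi
\end{equation}
holds throughout the medium, with $0<g\le1$. In words, increasing $\xi$ makes the
medium heavier or softer. Examples are $m=m_0(\bx)(1+\epsilon\xi)$ and
$a=a_0(\bx)(1-\epsilon\xi)$ with any $0<\epsilon<1$. The medium is called
{\it smooth} if every spatial derivative of $a$ and $m$ is bounded by a
nonrandom constant.

Let $N(\omega)$ be the mean number of eigenfrequencies up to $\omega$ per unit
volume, defined as the limit over large Dirichlet cubes $\Lambda$. Then
$N\le C\omega^d$, and in a smooth medium
$\int f(\omega^2)\,dN=\VEV{\tr f(H)(0,0)}$ \cite{PF}. Brackets denote the
disorder average. Let $b_j(\bx)$ be the heat kernel coefficients \cite{Gilkey},
defined by $\tr e^{-tH}(\bx,\bx)\sim\sum_jb_j(\bx)\,t^{j-d/2}$, and set
\begin{equation}\label{Aj}
A_j=\VEV{b_j}/\,\Gamma(d/2-j+1).
\end{equation}
Our main result is the following.

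{\it In every smooth medium of this class, $\rho=N'$ exists and is infinitely
differentiable above a frequency $\omega_0$. For all $J,k\ge0$, as
$\omega\to\infty$,}
\begin{equation}\label{main}
\frac{d^k}{d\omega^k}\Big[N(\omega)-\sum_{j<J}A_j\,\omega^{d-2j}\Big]
=O(\omega^{d-2J-k}).
\end{equation}

In $d=3$ this gives $I=3A_0+A_1\omega^{-2}+O(\omega^{-4})$ at every large
frequency. The threshold is $\omega_0=C/g$, where $C$ does not depend on the
smoothness or the correlations of the background. If the modulation varies
slowly compared with the background, the whole peak therefore lies above
$\omega_0$.

To state this precisely, take $d=3$, $D=\nabla$, $a=1$ and
$m=m_0(\bx/l)(1+\epsilon\xi(\bx))$ with $0<l\le1$. Let $m_0$ be smooth, ergodic
and not constant, and let $\epsilon$ be fixed. As in Ref.~\cite{GA}, put
\[
I_\infty=\frac{\VEV{m^{3/2}}}{2\pi^2},\qquad
\beta=\frac{\langle m_0^{3/2}\rangle}{\VEV{m_0}^{3/2}}>1 .
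\]
Then $I_\infty/\beta$ is the Debye level averaged over the modulation.

{\it For each $\delta>0$ there are $\omega_1,u_0,u_1>0$, independent of $l$, such
that}
\begin{align}
&|I(\omega)-I_\infty/\beta|<\delta&&(\omega_1\le\omega\le u_0/l),\label{flat}\\
&I(\omega)>I_\infty,\quad I'(\omega)<0&&(\omega\ge u_1/l).\label{fall}
\end{align}
{\it Hence, if $\delta<I_\infty(1-1/\beta)$ and $l<u_0/\omega_1$, the smooth
function $I$ attains its maximum over $[\omega_1,\infty)$ strictly between
$u_0/l$ and $u_1/l$, and this maximum exceeds $I_\infty$.}

The derivation has two ingredients. One is the known expansion of frequency
averages of $N$. The other is a bound showing that $N$ has no fine structure for
these averages to miss. In terms of $h=1/\omega$ and $n_h(E)=h^dN(\sqrt E/h)$,
this bound is
\begin{equation}\label{key}
|\partial_E^kn_h(E)|\le C_k,\qquad \tfrac12<E<2,\quad h\le1/\omega_0,
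\end{equation}
for all $k$. The point is that $C_k$ does not depend on $h$.

We prove (\ref{key}) first; it needs no spatial smoothness. The idea is to treat
(\ref{wave}) as a strongly disordered lattice problem. The sites are unit cells,
the hopping between them is of order $h$, and the disorder average turns visited
cells into absorbers.

Fix the background and the offset, which we set to zero. Let $h\le1$,
$\frac12\le\re z\le2$ and $0<\im z\le1$. We allow complex $t_j\in\cR$, so that
$\xi(\bx)\in\cR$. Define
\[
\cE(u,v)=\int\big[h^2(Dv)^\dagger aDu-z\,m\,v^\dagger u\big]
\]
and $\|u\|_h^2=\|u\|^2+\|h\nabla u\|^2$, with dual norm $\|\cdot\|_*$. Fourier
transformation gives Korn's inequality $\|u\|_h\le C(\|u\|+\|hDu\|)$ on
$H^1(\mathbb R^d)$. Moreover
\begin{equation}\label{diss}
-\im\cE(u,u)=\int\big[\im(zm)|u|^2-h^2(Du)^\dagger(\im a)Du\big],
\end{equation}
where both terms are nonnegative and $\im(zm)\ge c\im z$.

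By the Lax--Milgram theorem, for every open $\Omega\subset\Lambda$ and every
source $F$ there is a unique $u=G_\Omega F\in H_0^1(\Omega)$ with
$\cE(u,v)=F(v)$ for all $v\in H^1_0(\Omega)$. The operator $G_\Omega$ is
holomorphic in each $t_j$ and continuous up to the real axis.

For a lattice site $x$, let $B_r(x)$ be the open cube of half side $r$ around
$x$. Distances between sites are taken in the maximum norm. Choose a smooth
partition of unity by translates $\Pi_x\in C_c^\infty(B_1(x))$. Let $\gamma_x$ be
the smallest $\im t_j$ with $|j-x|\le R$, where $R$ is so large that
$\im\xi\ge\gamma_x$ on $B_3(x)$. If $F$ is supported in $\bar B_2(y)$, we claim
that
\begin{equation}\label{local}
\|\Pi_xG_\Omega F\|_h\le\frac{C\,\|F\|_*}{g\sqrt{\gamma_x\gamma_y}} ,
\end{equation}
whatever the domain $\Omega$ and the remaining $t_j$.

To see this, put $u=G_\Omega F$. Take a cutoff $\zeta_x\in C_c^\infty(B_3(x))$,
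$0\le\zeta_x\le1$, equal to one near $\bar B_2(x)$. Let $U=\|\zeta_xu\|$ and
$V=\|\zeta_xhDu\|$, so that $\|\zeta_x^2u\|_h\le C(U+V)$. Let $w_x$ be the
$L^2(B_3(x))$ norm of $u$ in case (M), and of $hDu$ in case (S). Now test the
equation with $v=\zeta_x^2u$. In case (M) we have $U\le w_x$, and solving for the
gradient term gives
\[
V^2\le C(w_x+\|F\|_*)(V+w_x).
\]
In case (S) we have $V\le w_x$, and solving for the mass term gives the same
inequality with $U$ in place of $V$. In both cases
\begin{equation}\label{cacc}
\|\zeta_x^2u\|_h\le C(w_x+\|F\|_*).
\end{equation}
On the other hand, (\ref{mono}), (\ref{diss}) and $F(u)=F(\zeta_y^2u)$ imply
\[
g\gamma_xw_x^2\le2|F(u)|\le C\|F\|_*(w_y+\|F\|_*).
\]
For $x=y$ this yields $w_y\le C\|F\|_*/(g\gamma_y)$. Inserting that on the right,
and using (\ref{cacc}) once more, proves (\ref{local}).

Next we expand in walks. Take $\chi_x\in C_c^\infty(B_2(x))$ equal to one near
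$\bar B_1(x)$, and define
\[
(\Gamma_xu)(v)=\cE(u,\chi_xv)-\cE(\chi_xu,v).
\]
This source is supported in $B_2(x)$. Each of its terms contains $h\nabla\chi_x$,
so that $\|\Gamma_xu\|_*\le Ch\|u\|_h$.

Let $\Omega'=\Omega\setminus\bar B_1(x)$, and suppose that $F$ vanishes on
$B_2(x)$. If $v\in H_0^1(\Omega)$, then $(1-\chi_x)v\in H_0^1(\Omega')$. For
$u'=G_{\Omega'}F$ it follows that
$\cE((1-\chi_x)u',v)=F(v)+(\Gamma_xu')(v)$. That is,
$(1-\chi_x)u'=G_\Omega(F+\Gamma_xu')$. Multiplication by $\Pi_x$ annihilates the
left side and leaves
\begin{equation}\label{step}
\Pi_xG_\Omega F=-\sum_{|x'-x|\le2}(\Pi_xG_\Omega\Gamma_x)\,\Pi_{x'}G_{\Omega'}F .
\end{equation}

We apply (\ref{step}) repeatedly to $T(x,y)=\Pi_xG_\Lambda\,m1_y$, where $1_y$ is
the indicator of $B_1(y)$, and stop when the walk first comes within distance $2$
of $y$. No site is visited twice, because its cube has been removed from the
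domain. Thus $T(x,y)$ is a finite sum over self-avoiding walks
$x=y_0,y_1,\dots,y_n$ with $n\ge(|x-y|-2)/2$. By (\ref{local}), step $i$ costs a
factor $Ch/(g\gamma_{y_i})$.

For real $t_j$ and an integer $k>d$ we have
\begin{equation}\label{trace}
\tr(h^2H_\Lambda-z)^{-k}=\sum_{x_1,\dots,x_k}\tr\prod_{i=1}^kT(x_i,x_{i+1}),
\end{equation}
with $x_{k+1}=x_1$. In each summand we expand only one factor, that of a longest
link, and call its length $L$. Every factor maps $L^2$ into some $H_0^1(B_1(x))$.
The singular values of the embedding of this space, normed by $\|\cdot\|_h$, into
$L^2$ are $(1+\pi^2h^2|\nu|^2/4)^{-1/2}$, $\nu\in\mathbb N^d$. Their $k$th powers
sum to at most $Ch^{-d}$. By H\"older's inequality for traces, the term $\Phi$
belonging to a given walk and given $x_i$ obeys, for complex $t_j$,
\begin{equation}\label{term}
|\Phi|\le C_kh^{-d}\Big(\frac{Ch}g\Big)^n
\prod_{i=0}^n\gamma_{y_i}^{-1}\prod_{i=1}^k\gamma_{x_i}^{-1}.
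\end{equation}

We now average. Since $P\in C_c^\infty$, it has a smooth extension $\tilde P$ to
$\cR$ that vanishes near the three nonreal sides and satisfies
$|\bar\partial\tilde P|\le C_K(\im t)^K$ for every $K$ \cite{DS}. By Stokes'
theorem,
\[
\int_{\mathbb R}\Phi\,P\,dt=2i\int_\cR\Phi\,\bar\partial\tilde P\,d^2t .
\]
We use this formula for those $t_j$ within distance $R$ of some $y_i$ or $x_i$.
All other $t_j$ stay real and cost nothing.

With $K_0=(2R+1)^d$, at most $K_0(n+1+k)$ variables are deformed. Bound
$\gamma_x^{-1}$ by $\prod_{|j-x|\le R}(\im t_j)^{-1}$. As the walk is
self-avoiding, it contributes at most $K_0$ inverse powers of each $\im t_j$. The
$x_i$ contribute at most $k$ further powers, and only to $kK_0$ of the variables.
All these powers are integrable against $|\bar\partial\tilde P|$. Hence
\[
|\VEV\Phi|\le C_kh^{-d}(C_0h/g)^n,
\]
where $C_0$ is independent of $k$.

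There are at most $5^{dn}$ walks of $n$ steps. Set $\omega_0=2\cdot5^dC_0/g$,
with $C_0\ge1$. For $h\le1/\omega_0$ the sum over walks is at most
$C_kh^{-d}2^{-L/2}$. At most $C|\Lambda|(2L+1)^{d(k-1)}$ of the summands in
(\ref{trace}) have longest link $L$. Summing over $L$, we find
\[
\big|\VEV{\tr(h^2H_\Lambda-z)^{-k}}\big|\le C_k|\Lambda|\,h^{-d},
\]
uniformly in $z$, $\Lambda$ and the background. As $\im z\to0$, the imaginary
part of this average tends, as a distribution in $E=\re z$, to $\pi/(k-1)!$ times
the $k$th derivative of the mean counting function of $h^2H_\Lambda$. Letting
$\Lambda$ grow gives (\ref{key}) for $k>d$. The remaining $k$ follow by
interpolation with $0\le n_h\le C$.

The second ingredient is the semiclassical functional calculus
(Ref.~\cite{DS}, Chap.~8; for systems see Ref.~\cite{BG}). For a smooth medium
and $f\in C_c^\infty(\mathbb R)$, it states that $f(h^2H)$ is a
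pseudodifferential operator with rapidly decreasing symbol. The symbol has an
expansion in $h$, given by the resolvent parametrix. The remainders are
controlled by the ellipticity bounds and finitely many derivatives of $a$ and
$m$.

On integrating the symbol over momentum, odd orders cancel by parity. Each
remaining coefficient is a distribution supported in $E\ge0$. It is homogeneous,
as one sees by rescaling $h$, and this fixes it up to a factor. The result is the
distributional form of the heat kernel expansion \cite{EGV},
\[
h^d\tr f(h^2H)(\bx,\bx)\sim\sum_jh^{2j}b_j(\bx)
\int\frac{f(E)\,E_+^{d/2-j-1}}{\Gamma(d/2-j)}\,dE .
\]
For $\phi\in C_c^\infty(\frac12,2)$, choose $f$ with $f(E)=\int_E^\infty\phi$ for
$E\ge-1$. Averaging and integrating by parts, we obtain
\begin{equation}\label{weak}
\int\phi\,\Big[n_h-\sum_{j\le J}A_jh^{2j}E^{d/2-j}\Big]dE=O(h^{2J+2}).
\end{equation}

Let $r_h$ be the square bracket times a cutoff in $C_c^\infty(\frac12,2)$ that
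equals one near $E=1$. By (\ref{weak}) and the uniform boundedness principle,
$\|r_h\|_{H^{-\sigma}}\le Ch^{2J+2}$ for some $\sigma$. By (\ref{key}),
$\|r_h\|_{H^K}\le C_K$ for every $K$. Interpolation between these Sobolev norms
gives
\[
\|r_h\|_{H^{k+1}}\le C\,h^{(2J+2)(K-k-1)/(K+\sigma)}\le C\,h^{2J}
\]
once $K$ is large. So the first $k$ derivatives of $r_h$ at $E=1$ are
$O(h^{2J})$. The term $j=J$ is of the same order, and (\ref{main}) is proved. The
conclusion is uniform over any family of media for which (\ref{key}) and
(\ref{weak}) are uniform.

We come to the peak. For scalar mass disorder, $H$ is unitarily equivalent to the
conformal Laplacian of the metric $m\,d\bx^2$. Its first heat coefficients
\cite{Gilkey} give $\VEV{b_0}=(4\pi)^{-d/2}\langle m^{d/2}\rangle$ and
\begin{equation}\label{b1}
\VEV{b_1}=\frac{(d-2)(4-d)}{48\,(4\pi)^{d/2}}\VEV{m^{d/2-1}|\nabla\ln m|^2},
\end{equation}
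in agreement with Ref.~\cite{GA}. For the medium of (\ref{flat}) and
(\ref{fall}), it follows that $3A_0=I_\infty$. Also $A_1\ge c/l^2$ with $c>0$,
since the gradients of $\ln m_0$ and $\ln(1+\epsilon\xi)$ are uncorrelated.

The bound (\ref{key}) is uniform in $l$. In the coordinate $\bx/l$ the medium is
smooth uniformly in $l\le1$, so (\ref{weak}) holds uniformly with error
$O((h/l)^{2J+2})$. For large $\omega l$ we therefore have
\begin{align*}
I&=I_\infty+A_1\omega^{-2}+O((\omega l)^{-4}),\\
\omega I'&=-2A_1\omega^{-2}+O((\omega l)^{-4}),
\end{align*}
which proves (\ref{fall}).

For (\ref{flat}) it suffices to show that $I\to I_\infty/\beta$ along every
sequence with $\omega\to\infty$ and $\omega l\to0$. In the coordinate
$\omega\bx$, consider a fixed cube centered at the origin. The modulation
converges uniformly there to $\xi(0)$. By the ergodic theorem, the background
converges weakly to $\VEV{m_0}$. By Rellich compactness, the Dirichlet and
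Neumann eigenvalues of the cube then converge to those for the constant mass
$\VEV{m_0}(1+\epsilon\xi(0))$.

The two mean counting functions per unit volume are uniformly bounded and enclose
$n_h$. Enlarging the cube after taking the limit gives
$n_h(E)\to I_\infty E^{3/2}/(3\beta)$. By (\ref{key}) the derivatives converge
too, and $I(\omega)=2n_h'(1)$. This proves (\ref{flat}).

Equation (\ref{main}) also has consequences in other dimensions. Reference
\cite{GA} left the case $d=2$ undecided, and concluded that $\rho/\omega^{d-1}$
increases monotonically for $d>3$. Consider scalar mass disorder in even $d$.
The coefficients (\ref{Aj}) vanish for $j>d/2$.

The coefficient $A_{d/2}$ vanishes as well, by the conformal index argument
\cite{BO}. Indeed, replace $m$ by $m^s$. Cyclicity of the trace per unit volume
gives $\partial_s\tr e^{-tH}=-t\partial_t\tr(\ln m\;e^{-tH})$. Hence
$\partial_s\VEV{b_j}=(d/2-j)\VEV{b_j\ln m}$, and $\VEV{b_{d/2}}$ keeps the value
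zero that it has at $s=0$. Together with (\ref{b1}), this removes every
correction to the leading term:
\begin{equation}\label{even}
N(\omega)=\begin{cases}
\VEV{m}\omega^2/4\pi+O(\omega^{-\infty}),&d=2,\\
\VEV{m^2}\omega^4/32\pi^2+O(\omega^{-\infty}),&d=4 .
\end{cases}
\end{equation}

Thus $N-A_0\omega^d$ vanishes at zero and at infinity. It does not vanish
identically. In $d=2$ this is because
$\VEV{b_2}=\VEV{(\Delta\ln m)^2/m}/240\pi>0$ \cite{Gilkey}. In $d=4$, the
bracketing argument above, applied as $\omega\to0$, gives
$N\sim\VEV{\bar m^2}\omega^4/32\pi^2$. Here $\bar m$ is the spatial mean of $m$,
and $\VEV{\bar m^2}<\VEV{m^2}$.

The difference must therefore both increase and decrease. {\it In $d=2$ and
$d=4$, the reduced DoS exceeds its high frequency limit on average over some
frequency band, and falls below it over another.} In particular it is never
monotonic in $d=4$, although no order of the gradient expansion reveals this.

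We now place these results relative to earlier work. Wegner estimates for random
wave operators \cite{FK,DV} bound the mean number of modes in a band, but give
neither derivatives nor asymptotics of $\rho$. For continuum Schr\"odinger
operators, smoothness of the DoS was proved in the localized regime \cite{DKM}.
Complete expansions of the {\it integrated} DoS are known for periodic and almost
periodic perturbations of constant coefficient operators \cite{PS,Ivrii}, and for
one dimensional random potentials (see the references in Ref.~\cite{PS}). In
(\ref{wave}) the disorder enters the principal symbol at full strength, and we
assume nothing about localization or ray dynamics. We know of no earlier proof of
(\ref{main}) in this setting.

The combination of walk expansions with complex deformation of the disorder is
due to Constantinescu, Fr\"ohlich and Spencer \cite{CFS}, who treated the lattice
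Anderson model at strong disorder. Later results for that regime include
Refs.~\cite{BCKP,KKN,DFS}. Geometric resolvent identities and dissipative
averaging in the continuum appear in Ref.~\cite{AENSS}. What we add is that
classical waves of high frequency fall into the strong disorder regime, with
bounds uniform enough to fix the asymptotics of $\rho$.

It remains to evaluate the tail for vector phonons, for which Ref.~\cite{GA}
stated only signs. Consider a locally isotropic solid in $d=3$, with Lam\'e
coefficients $\lambda,\mu$ and $M=\lambda+2\mu$. Let $c_T=\sqrt{\mu/m}$ and
$c_L=\sqrt{M/m}$ be the local sound speeds, and $\eta=c_T/c_L<\sqrt3/2$. Write
$r=\nabla\ln m$, $p=\nabla\ln M$ and $s=\nabla\ln\mu$. Then, at any contrast,
$A_1=\VEV{Q/c_T}/8\pi^2$ with
\begin{align}
Q={}&\frac{10-13\eta+9\eta^2}{24(1+\eta)}\,r^2+\frac{\eta}{24}\,p^2
+\frac{5\eta}{12}\,r\!\cdot\!p-4\eta^3\,p\!\cdot\!s\nonumber\\
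&+\Big[\frac{13}6+\frac{4\eta^3}3-\frac{16\eta^2}{3(1+\eta)}\Big]\,r\!\cdot\!s
\nonumber\\
&+\Big[\frac{16\eta^3}3+\frac{16\eta^2}{3(1+\eta)}-\frac{59}{12}\Big]s^2 .
\label{Q}
\end{align}

To derive this, note that $b_1$ is a local isotropic expression with two
derivatives. After integration by parts, $A_1$ is the average of a quadratic form
in $r,p,s$ whose coefficients depend on the local values of $m,M,\mu$. The form
can therefore be found exactly by perturbing a homogeneous solid. Let $\ln m$,
$\ln M$ and $\ln\mu$ change by $\sqrt2\cos({\bf q}\cdot\bx)$ times small
amplitudes, which we again call $r,p,s$.

The parametrix gives
$\tr(H+\kappa^2)^{-2}=\frac{3\pi}4A_0\kappa^{-1}+\frac\pi4A_1\kappa^{-3}+\dots$
per unit volume, an expansion that may be differentiated in the amplitudes. This
trace is minus the second $\kappa^2$ derivative of
${\cal F}=\tr\ln(D^\dagger aD+\kappa^2m)$. So $A_1$ is the coefficient of
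$\pi\kappa$ in ${\cal F}$. The integrals below are understood with these two
derivatives taken under the integral sign, which makes them converge. To second
order, the ${\bf q}$ dependent part of ${\cal F}$ is
\begin{equation}\label{bubble}
-\frac12\int\frac{d^3K}{(2\pi)^3}\sum_{\nu,\nu'}
\frac{v_{\nu\nu'}^2}{(k^2+\kappa_\nu^2)(k'^2+\kappa_{\nu'}^2)} ,
\end{equation}
where ${\bf k},{\bf k}'={\bf K}\pm{\bf q}/2$ and $\kappa_\nu=\kappa/c_\nu$. The
polarizations are longitudinal ($L$), and transverse in ($V$) or normal to ($H$)
the scattering plane. With $\vartheta$ the scattering angle, the nonzero vertices
are, up to signs,
\begin{align*}
v_{LL}&=kk'(p-2\eta^2s\sin^2\vartheta)+\kappa_L^2\,r\cos\vartheta,\\
v_{VV}&=kk's\cos2\vartheta+\kappa_T^2\,r\cos\vartheta,\\
v_{HH}&=kk's\cos\vartheta+\kappa_T^2\,r,\\
v_{LV}&=v_{VL}=\eta\sin\vartheta\,(2kk's\cos\vartheta+\kappa_T^2\,r).
\end{align*}

We need the order $q^2$. Averaged over the direction of ${\bf K}$, one has
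$kk'\to K^2+q^2/12$, $kk'\cos\vartheta=K^2-q^2/4$ and
$\sin^2\vartheta\to2q^2/3K^2$. For equal speeds, with $W=K^2+\kappa_\nu^2$, the
two propagators become $W^{-2}-q^2(W^{-3}/6+\kappa_\nu^2W^{-4}/3)$. Partial
fractions reduce all terms to $\int d^3K/K^2$, which is independent of $\kappa$
and drops out, and to
\[
4\pi\!\int\!\frac{d^3K}{(2\pi)^3}W^{-n}
=-\kappa_\nu,\ \frac1{2\kappa_\nu},\ \frac1{8\kappa_\nu^3},\
\frac1{16\kappa_\nu^5}
\]
for $n=1,2,3,4$. In units of $q^2\kappa_T/4\pi$, the channels contribute to the
integral in (\ref{bubble}) as follows:
\begin{align*}
LL:&\ -\eta\big[\tfrac1{24}p^2+\tfrac5{12}pr+\tfrac38r^2
+\tfrac43\eta^2s(r-3p)\big],\\
VV:&\ \ \tfrac{95}{24}s^2-\tfrac74rs-\tfrac38r^2,\\
HH:&\ \ \tfrac{23}{24}s^2-\tfrac5{12}rs-\tfrac1{24}r^2,\\
LV{+}VL:&\ \ \tfrac{4\eta}{3(1+\eta)}
\big[r^2+4\eta rs-4\eta(1+\eta+\eta^2)s^2\big].
\end{align*}
Their sum is $-Q$, which proves (\ref{Q}). As a check, the $HH$ channel alone is
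the scalar problem with random $\mu$ and $m$, and it reproduces the corresponding
formula of Ref.~\cite{GA}.

By (\ref{main}), the sign of $A_1$ decides whether $I$ eventually falls or rises.
For mass disorder alone, $A_1>0$ at every Poisson ratio, because
$10-13\eta+9\eta^2>0$. The proof of (\ref{flat}) and (\ref{fall}) then carries
over to elastic waves, with traction free boundaries in the bracketing and
$I_\infty=\VEV{2c_T^{-3}+c_L^{-3}}/2\pi^2$.

For shear disorder at constant $\lambda$ we have $p=2\eta^2s$. Then $A_1<0$,
since $\frac{16}3\eta^3-\frac{47}6\eta^5<1$ and $\eta^2/(1+\eta)<\frac12$. Both
signs confirm Ref.~\cite{GA}.

That paper also states that $A_1>0$ when $\lambda$ and $m$ are both random. This
is true if they are independent, for then the $r\cdot p$ term averages to zero,
but it fails in general. For constant $\mu$, $m\propto e^{\epsilon\xi}$ and
$M\propto e^{-5\epsilon\xi}$, we find
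$Q=(10-38\eta-16\eta^2)\,r^2/[24(1+\eta)]$. This is negative whenever
$\eta\ge\frac14$.

Light in a nonmagnetic dielectric with local speed $c(\bx)$ is covered too. Take
$c^{-2}=c_0^{-2}(\bx)(1+\epsilon\xi)$, $D=({\rm curl},{\rm div})$, $a=c^2$ and
$m=1$. The transverse fields obey Maxwell's equations. The longitudinal fields
decouple and have the DoS of the scalar problem with mass $c^{-2}$. The photon
DoS is thus a difference of two functions that obey (\ref{main}). With
$s=\nabla\ln c^2$, its vertices are $v_{HH}=kk's\cos\vartheta$ and $v_{VV}=kk's$.
They contribute $(\frac{23}{24}-\frac1{24})s^2$, so that
\[
A_1=-\frac{11}{24\pi^2}\VEV{\frac{|\nabla c|^2}{c^3}}<0 .
\]
Related heat coefficients of dielectrics were computed in Ref.~\cite{BKV}. Unlike
sound with the same speed profile, light approaches its high frequency limit from
below.

In summary, weak short range randomness promotes the gradient expansion of a
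random wave equation to a pointwise law at all orders. For mass disorder in three
dimensions, with the modulation slower than the background, it makes the boson
peak a true maximum of $I(\omega)$ at $\omega\sim1/l$. We have made no pointwise
statement below $\omega_0$, have not derived the low frequency coefficient of
Ref.~\cite{GA}, and do not claim that the maximum is unique. As in any continuum
description, the results apply to real solids only at wavelengths well above the
interatomic spacing.

\end{document}
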